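\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FC}{\mathcal{F}C_b^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[A short proof of strong uniqueness]
{A short proof of strong uniqueness for infinite dimensional Dirichlet
operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The theorem of Liskevich and R\"ockner on essential self-adjointness of
Dirichlet operators on rigged Hilbert spaces is given a short proof. The
main step is an interpolation inequality for test functions, obtained by
integration by parts. The proof also shows that the hypotheses fall into
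two groups which never have to be used together. In the case needed for
stochastic quantization, three of the four conditions can be omitted.
\end{abstract}

\subjclass[2020]{Primary: 47B25; Secondary: 31C25, 35R15, 81S20}
\keywords{Dirichlet operators, essential self-adjointness, a--priori
estimates, stochastic quantization}

\maketitle

\section{Introduction}

A probability measure $\nu$ with logarithmic derivative $\beta$ gives rise
to a Dirichlet form of gradient type. On smooth cylinder functions the
generator of this form is $L=\Delta+\beta\cdot\nabla$, and it is a basic
question whether this formula determines the generator. Markov uniqueness
means that only one self-adjoint extension of $L$ generates a Markov
semigroup. Strong uniqueness, our subject here, means that $L$ is
essentially self-adjoint in $L^2(\nu)$. Both notions are treated at length
in \cite{E}.

On a rigged Hilbert space $\HH_+\subset\HH_0\subset\HH_-$ there are two
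classical types of sufficient conditions for strong uniqueness. Liskevich
and Semenov \cite{LS} assume that $|\beta|_0\in L^4(\nu)$. Albeverio,
Kondratiev and R\"ockner \cite{AKR1}, \cite{AKR2} let $\beta$ take values
in $\HH_-$ and impose one-sided bounds on derivatives. Liskevich and
R\"ockner \cite[Theorem 1]{LR} allowed a sum $\beta=\alpha+\delta$ with one
term of each type, and so obtained strong uniqueness for the regularized
stochastic quantization of $P(\phi)_2$ in finite volume. For later work in
this direction see \cite{DT}, \cite{LRSU} and \cite{AKMR}. The
unregularized $\Phi^4_2$ model on the plane has recently been treated in
\cite{Na} by methods from singular SPDE.

The proof in \cite{LR} approximates both $\alpha$ and $\delta$ and solves
the resulting parabolic equations. It establishes a uniform gradient bound,
feeds this into an energy estimate, and feeds both into a space-time $L^4$
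estimate for the gradient, which takes three further lemmas. Duhamel's
formula and an iterated limit conclude the argument.

We give a shorter proof of the whole theorem, based on two observations.
The first is that the $L^4$ estimate need not be an estimate for solutions
of an equation. Every test function $v$ with $|v|\le1$ satisfies
\[
\|\nabla v\|_4^2\le C\,(1+\|Lv\|_2),
\]
with $C$ independent of the number of variables. No approximating drift
appears in this inequality or in its proof. The second is that, when
$\alpha\ne0$, the hypotheses make the first $N$ components of $\delta$ a
$C^1$ vector field on $\R^N$. So $\delta$ can be left as it is, apart from a
cutoff, and only $\alpha$ has to be approximated. The resulting error in
the resolvent equation is at most $C\eps(1+\|Lv\|_2)$ and can be absorbed.
Thus neither the approximations of $\delta$ nor the uniform gradient bound
are needed when $\alpha\neq0$, and the corresponding hypotheses can be
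dropped. When $\alpha=0$, the uniform gradient bound alone is enough.

The individual tools are not new. The integrations by parts behind the
inequality above are the Gagliardo--Nirenberg argument and the integrated
Bochner identity; they are stationary counterparts of computations in
\cite{LS} and \cite[Lemmas 2 and 3]{LR}. The use of resolvent equations in
place of parabolic ones is familiar from the work of Da Prato and Tubaro
\cite{DT} on perturbed Ornstein--Uhlenbeck operators; see also
\cite[Chapter 12]{DZ}. For $\alpha=0$ we follow the scheme of \cite{AKR1},
\cite{AKR2}, with a gradient bound proved by Bernstein's method (compare
\cite{BDRS}). The contribution of this note is to separate the two cases,
and to reduce the harder one to the inequality above.

Section 2 fixes the notation and states the theorem. The two a--priori
estimates are proved in Section 3, and the theorem in Section 4. Section 5
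contains the application and a final remark.

\section{Framework and main result}

Let $\HH_+\subset\HH_0\subset\HH_-$ be a Hilbert--Schmidt rigging of a
separable real Hilbert space $\HH_0$. As in \cite{LR}, there are an
orthonormal basis $(e_i)$ of $\HH_0$ and numbers $\lambda_i\ge1$ with
$\sum\lambda_i^{-2}<\infty$ such that, in the corresponding coordinates,
\[
|x|_\pm^2=\sum_i\lambda_i^{\pm2}x_i^2 .
\]
We write $x\cdot y=\sum_ix_iy_i$ both for the inner product of $\HH_0$ and
for the pairing of $\HH_-$ with $\HH_+$. The symbol $|\cdot|$ stands for
the norm of $\HH_0$ and, for matrices, for the Hilbert--Schmidt norm. The
span of $e_1,\dots,e_N$ is identified with $\R^N$. A function on $\R^N$ is
also regarded as a function of the first $N$ coordinates on $\HH_-$, or on
$\R^M$ for $M\ge N$. The space $C_b^k$ consists of the functions with
bounded continuous derivatives of orders $0,\dots,k$, and $C_0^k$ of those
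with compact support. For a vector field $b$ on $\R^N$ put
$\Lambda_b=(\nabla_ib_j)_{i,j\le N}$. Finally, $\FC$ is the space of
functions $G(x\cdot\phi_1,\dots,x\cdot\phi_n)$ with $n\in\N$,
$G\in C_b^\infty(\R^n)$ and $\phi_i\in\HH_+$.

Let $\nu$ be a Borel probability measure on $\HH_-$ with full support. We
write $\lan F\ran=\int F\,d\nu$, and $\|F\|_p$ for the norm of $|F|$ in
$L^p=L^p(\nu)$. Assume that there is a Borel map $\beta:\HH_-\to\HH_-$ with
$|\beta|_-\in L^2$ such that
\begin{equation}\label{ibp}
\lan\nabla_ig\ran=-\lan\beta_ig\ran,\qquad g\in\FC,\ i\in\N.
\end{equation}
Then
\[
Lv=\Delta v+\beta\cdot\nabla v,\qquad v\in\FC,
\]
defines a symmetric non-positive operator in $L^2$. It commutes with
complex conjugation, so we may work with real functions.

Mollifications of a function in $C_b^k(\R^N)$ converge to it boundedly and
pointwise, together with their derivatives up to order $k$. By dominated
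convergence, \eqref{ibp} therefore holds for $g\in C_b^1(\R^N)$, and
$C_b^2(\R^N)$ lies in the domain of the closure of $L$, which acts there by
the same formula. We denote the closure by $L$ as well. Applying
\eqref{ibp} to $g\nabla_iv$ gives
\begin{equation}\label{green}
\lan\nabla v\cdot\nabla g\ran=-\lan g\,Lv\ran,\qquad
v\in C_b^2(\R^N),\ g\in C_b^1(\R^N).
\end{equation}

Suppose now that
\begin{equation}\label{split}
\beta=\alpha+\delta,\qquad |\alpha|\in L^4,\qquad|\delta|_-\in L^2.
\end{equation}
We consider the following conditions from \cite{LR}. The first three
concern a sequence of Borel maps $\delta^m:\HH_-\to\HH_-$.
\begin{itemize}
\item[(i)] Each $\delta^m$ depends only on the first $N_m$ coordinates, for
some $N_m\in\N$. The field $b^m=(\delta^m_1,\dots,\delta^m_{N_m})$ belongs
to $C_b^1(\R^{N_m},\R^{N_m})$ and has globally H\"older continuous first
derivatives.
\item[(ii)] $|\delta-\delta^m|_-\to0$ in $L^2$ as $m\to\infty$.
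\item[(iii)] There is a constant $c_+$ such that
$(\Lambda_{b^m}(x)y,y)_+\le c_+|y|_+^2$ for all $m$ and all
$x,y\in\R^{N_m}$.
\item[(iv)] For every $j$, the component $\delta_j$ is a $C^1$ function of
$x_1,\dots,x_j$. There are constants $\eps_0\in(0,1)$ and $c$ such that for
every $N$ the field $d=(\delta_1,\dots,\delta_N)$ on $\R^N$ satisfies
\[
\lan\Lambda_dw\cdot w\ran\le(1-\eps_0)\|\nabla w\|_2^2+c\|w\|_2^2,
\qquad w\in C_0^\infty(\R^N,\R^N).
\]
\end{itemize}
Without loss of generality $c_+\ge0$ and $c\ge0$.

\begin{theorem}\label{main}
Assume \eqref{split}. Then $L\restriction\FC$ is essentially self-adjoint
in $L^2(\nu)$ in each of the following cases:
\begin{itemize}
\item[(a)] condition {\rm(iv)} holds;
\item[(b)] $\alpha=0$ and conditions {\rm(i)--(iii)} hold.
\end{itemize}
\end{theorem}

\begin{rem}
Theorem 1 of \cite{LR} assumes (i)--(iii) in all cases. If $\alpha\ne0$ it
assumes (iv) in addition, for all $w\in C_b^1$. It is therefore contained
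in Theorem \ref{main}.
\end{rem}

\section{A--priori estimates}

The first estimate serves for case (a).

\begin{prop}\label{interp}
Assume \eqref{split} and {\rm(iv)}. There is a constant $C$, depending only
on $\eps_0$, $c$ and $\|\alpha\|_4$, such that
\[
\|\nabla v\|_4^2\le C\,(1+\|Lv\|_2)
\]
for all $N$ and all $v\in C_0^2(\R^N)$ with $|v|\le1$.
\end{prop}

\begin{proof}
By mollification we may assume that $v\in C_0^\infty(\R^N)$. Let
$w=\nabla v$, let $H=\nabla w$ be the Hessian of $v$, and put
\[
K=1+\|Lv\|_2,\qquad Z=K+2\|H\|_2\ge1 .
\]
Formula \eqref{green} with $g=v|w|^2$ gives
\[
\|w\|_4^4=-\lan v|w|^2Lv\ran-2\lan v\,Hw\cdot w\ran\le\|w\|_4^2\,Z .
\]
Hence $\|w\|_4^2\le Z$, and it remains to show that $Z\le CK$.

Take next $g=Lv-\alpha\cdot w=\Delta v+d\cdot w$. By (iv) this function
belongs to $C_0^1(\R^N)$, and
\[
\nabla_ig=\Delta w_i+d\cdot\nabla w_i+(\Lambda_dw)_i
=Lw_i-\alpha\cdot\nabla w_i+(\Lambda_dw)_i .
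\]
Multiply by $w_i$, sum over $i\le N$ and integrate. By \eqref{green} we have
$\lan w\cdot\nabla g\ran=-\lan gLv\ran$ and
$\sum_i\lan w_iLw_i\ran=-\|H\|_2^2$. Therefore
\[
\|H\|_2^2-\lan\Lambda_dw\cdot w\ran
=\|Lv\|_2^2-\lan\alpha\cdot(w\,Lv+Hw)\ran .
\]
By H\"older's inequality the last term is at most
$\|\alpha\|_4\|w\|_4Z\le\|\alpha\|_4Z^{3/2}$ in absolute value. Also
$\|w\|_2^2\le\|w\|_4^2\le Z^{3/2}$. So (iv) yields
\[
\eps_0\|H\|_2^2\le K^2+(c+\|\alpha\|_4)Z^{3/2},
\]
and consequently
\[
Z^2\le2K^2+8\|H\|_2^2\le C_1(K^2+Z^{3/2}),
\]
where $C_1\ge1$ depends only on $\eps_0$, $c$ and $\|\alpha\|_4$. If
$Z\ge4C_1^2$, then $C_1Z^{3/2}\le Z^2/2$ and so $Z^2\le2C_1K^2$. Since
$K\ge1$, we have $Z\le4C_1^2K$ in either case.
\end{proof}

We need two textbook facts about operators on $\R^N$ with a bounded drift
$b$. Let $\kappa>0$.

\smallskip
\noindent{\it Maximum principle.} If $g\in C^2(\R^N)$ is bounded and
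$\kappa g-\Delta g-b\cdot\nabla g\le M$ for a constant $M$, then
$\kappa g\le M$. (Evaluate at a maximum point of $g-t(1+|x|^2)^{1/2}$ and
let $t\downarrow0$.)

\smallskip
\noindent{\it Solvability} \cite[Section 4.3]{Kr}. Let $k\in\{0,1\}$ and
$\theta\in(0,1)$. If $b$ and $f$ belong to the space $C_b^{k+\theta}$ of
$C_b^k$ functions with globally $\theta$-H\"older derivatives of order $k$,
then
\begin{equation}\label{res}
\kappa u-\Delta u-b\cdot\nabla u=f
\end{equation}
has a solution $u\in C_b^{k+2+\theta}(\R^N)$. Only the existence of this
solution is used, and no Schauder constant enters our estimates.

\smallskip
The second estimate serves for case (b).

\begin{prop}\label{lip}
Let $b,f\in C_b^1$, and suppose that $(\Lambda_b(x)y,y)_+\le c_+|y|_+^2$
for all $x,y\in\R^N$, where $c_+\ge0$. If $u\in C_b^3(\R^N)$ solves
\eqref{res} with $\kappa=c_++1$, then $|\nabla u|_+\le\sup|\nabla f|_+$.
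\end{prop}

\begin{proof}
Let $w=\nabla u$ and $g=|w|_+^2$. Apply $\nabla_i$ to \eqref{res}, multiply
by $2\lambda_i^2w_i$ and sum over $i$. This gives
\begin{align*}
2\kappa g-\Delta g-b\cdot\nabla g+2\sum_j|\nabla_jw|_+^2
&=2(\Lambda_bw,w)_++2(\nabla f,w)_+\\
&\le(2c_++1)g+|\nabla f|_+^2 .
\end{align*}
Thus $g-\Delta g-b\cdot\nabla g\le\sup|\nabla f|_+^2$, and the maximum
principle applies.
\end{proof}

\section{Proof of the uniqueness result}

A symmetric non-positive operator $L$ is essentially self-adjoint if
$\kappa-L$ has dense range for some $\kappa>0$ \cite[Theorem X.26]{RS}. The
coordinates generate the Borel $\sigma$-algebra of $\HH_-$, so
$\bigcup_kC_b^\infty(\R^k)$ is dense in $L^p$ for $1\le p<\infty$. We
therefore fix $f\in C_b^\infty(\R^k)$ with $|f|\le1$. It suffices to
approximate $f$ in $L^2$ by functions $(\kappa-L)v$ with
$v\in\bigcup_NC_b^2(\R^N)$, where $\kappa$ does not depend on $f$.

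\begin{proof}[Proof of Theorem \ref{main} in case {\rm(a)}]
We take $\kappa=1$. Let $\eps\in(0,1)$. By truncating $\alpha$ to finitely
many components and approximating each of them, we find $N\ge k$ and
$a\in C_b^\infty(\R^N,\R^N)$ with
\[
\|\alpha-a\|_4\le\eps .
\]
Let $\chi(x)=\eta(x/R)^2$, where $\eta\in C_0^\infty(\R^N)$,
$0\le\eta\le1$ and $\eta(0)=1$. Since $\beta_1,\dots,\beta_N\in L^2$, we can
fix $R$ so large that
\[
\|1-\chi\|_2\le\eps,\qquad\|L\chi\|_2\le\eps,\qquad
|\nabla\chi|^2\le\eps^2\chi .
\]
Choose $b\in C_0^1(\R^N,\R^N)$ equal to $a+d$ on the support of $\chi$,
with $d$ as in (iv). Let $u\in C_b^2(\R^N)$ solve \eqref{res}. By the
maximum principle $|u|\le1$. Put
\[
v=\chi u,\qquad r=f-(1-L)v,\qquad K=1+\|Lv\|_2<\infty .
\]
We show that $\|r\|_2=O(\eps)$.

On the support of $\chi$ we have $Lu=u-f+(\alpha-a)\cdot\nabla u$. The
product rule then gives
\[
r=(1-\chi)f+uL\chi+(\alpha-a)\cdot\chi\nabla u+2\nabla\chi\cdot\nabla u ,
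\]
and hence
\begin{equation}\label{err}
\|r\|_2\le\eps\bigl(2+\|\chi\nabla u\|_4
+2\lan\chi|\nabla u|^2\ran^{1/2}\bigr).
\end{equation}
Since $\chi\nabla u=\nabla v-u\nabla\chi$, Proposition \ref{interp} gives
$\|\chi\nabla u\|_4\le(CK)^{1/2}+1$. By \eqref{green},
\[
\lan\chi|\nabla u|^2\ran
=\lan\nabla v\cdot\nabla u\ran-\tfrac12\lan\nabla\chi\cdot\nabla(u^2)\ran
=-\lan uLv\ran+\tfrac12\lan u^2L\chi\ran\le K .
\]
Moreover $Lv=r+v-f$, so that $1\le K\le3+\|r\|_2$. Thus \eqref{err} implies
\[
\|r\|_2\le C_2\,\eps\,(3+\|r\|_2),\qquad C_2=5+C^{1/2}.
\]
The constant $C_2$ does not depend on $\eps$ or on any of the choices made
above. For $C_2\eps\le1/2$ we obtain $\|r\|_2\le6C_2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(b)}]
Here $\beta=\delta$, and we take $\kappa=c_++1$. We first check that
$N_m\ge k$ for large $m$. By \eqref{ibp}, $\beta_k$ is orthogonal to all
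square integrable functions of $x_1,\dots,x_{k-1}$, and the choice
$g=\arctan x_k$ shows that $\beta_k\ne0$. So $N_m<k$ implies
$\|\beta_k-\delta_k^m\|_2\ge\|\beta_k\|_2>0$. By (ii) this happens for only
finitely many $m$.

For the remaining $m$, condition (i) provides a solution
$u_m\in C_b^3(\R^{N_m})$ of \eqref{res} with $b=b^m$. By (iii) and
Proposition \ref{lip},
\[
|f-(\kappa-L)u_m|=|(\delta-\delta^m)\cdot\nabla u_m|
\le|\delta-\delta^m|_-\,\sup|\nabla f|_+ .
\]
The right-hand side tends to $0$ in $L^2$ by (ii).
\end{proof}

\section{Application to stochastic quantization and a final remark}

\begin{corollary}\label{lin}
Assume \eqref{split} with $\delta_j(x)=-q_jx_j$, where $\inf_jq_j>-\infty$.
Then $L\restriction\FC$ is essentially self-adjoint in $L^2(\nu)$.
\end{corollary}

\begin{proof}
We have $\Lambda_dw\cdot w=-\sum_jq_jw_j^2\le c|w|^2$ with
$c=\max(0,-\inf_jq_j)$, so (iv) holds.
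\end{proof}

For the regularized stochastic quantization of $P(\phi)_2$ in finite
volume, $\delta$ is the contribution of the free field and has this form
with $q_j>0$, while $\alpha$ comes from the Wick polynomial. The
integrability conditions \eqref{split} for this model are verified in
\cite[Section 5]{LR}. Strong uniqueness for it thus follows from
Proposition \ref{interp} and case (a), without any uniform gradient bound.

\begin{rem}
The proof of case (a) uses less than (iv). It is enough that, for
infinitely many $N$, the field $(\delta_1,\dots,\delta_N)$ be a $C^1$
function of $x_1,\dots,x_N$ and satisfy the inequality in (iv), with fixed
$\eps_0$ and $c$, for gradients $w=\nabla v$ of functions
$v\in C_0^\infty(\R^N)$.
\end{rem}

\end{document}
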